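# Singularities of all parallels to tangent surfaces in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent surface of a frontal curve in $\mathbf R^N$ has an $(N-2)$-parameter family of parallels. For generic curves, Ishikawa classified their singularities along one generic normal direction when $N=3,4$. We classify the singularities of all parallels for every $N\ge4$. There are exactly eight diffeomorphism classes in $\mathbf R^4$. For $N\ge5$ there are $N+1$ classes without moduli and one family with exactly $N-4$ moduli, which no genericity assumption removes. We also give normal forms for the bifurcations.

## 1. Introduction

A parallel of a surface is obtained by moving each point along a normal vector field that is parallel for the normal connection. New singularities arise in this process. For surfaces in $\mathbf R^3$ see, for instance, [FH, H].

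The surface swept out by the tangent lines of a curve in $\mathbf R^N$ without inflection points has flat normal bundle. It therefore has an $(N-2)$-parameter family of parallels. Ishikawa [I20] showed that each of them is the tangent surface of another curve, its *directrix*.

In [I23] he considered a generic frontal curve and the one-parameter subfamily given by a generic normal direction. He found the five possible types of the directrix, and classified the singularities of these parallels for $N=3$ and $N=4$ ([I23], Theorems 3.5, 3.6 and 3.8). For $N=3$ there is only one normal direction, so that classification covers all parallels.

In this paper we remove both the restriction on the dimension and the genericity of the normal direction. We determine all types of directrices (Theorem 3.1) and all singularities of parallels (Theorems 3.2 and 3.3). We show that the lists cannot be shortened (Theorem 3.4). In particular, the classification is finite if and only if $N\le4$.

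We then give normal forms for the whole family of parallels near each singular point (Theorem 3.5). Along the way we classify the tangent surfaces of curves of type $(2,3,4,6)$, apart from a case of infinite codimension (Proposition 6.2). This problem was posed at the end of [I23].

The algebraic framework, that of ramification modules and openings, is due to Ishikawa [I95, I12]. Our germs $\mathrm O_n$ are versal openings in his sense. We combine this framework with Arnold's reduction by weights [AGV] and with the homotopy method of versality theory, which is developed for frontal hypersurfaces in [MNO]. The main computation describes the algebra generated by the components of a tangent surface that is not a versal opening.

In §2 we recall the directrix formula, and in §3 we state the results. Types are treated in §4, and normal forms in §5 and §6. The classification is completed in §7, and bifurcations are treated in §8.

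Throughout, maps are $C^\infty$ and $N\ge4$. Two map-germs are called *diffeomorphic* if they are right-left equivalent.

## 2. Parallels and their directrices

Let $I$ be an open interval. A *frontal curve* $f:I\to\mathbf R^N$ is given by $f'=a\tau$, where $(a,\tau):I\to\mathbf R\times S^{N-1}$. A property is *generic* if it holds for an open dense set of pairs $(a,\tau)$ in the Whitney $C^\infty$ topology. The tangent surface is $\operatorname{Tan}(f)(t,s)=f(t)+s\tau(t)$.

Suppose that $\kappa=|\tau'|$ never vanishes. There is an orthonormal frame $\tau,\mu,\nu_1,\dots,\nu_{N-2}$ with
$$
\tau'=\kappa\mu,\qquad \mu'=-\kappa\tau+\kappa\sum_i\rho_i\nu_i,\qquad \nu_i'=-\kappa\rho_i\mu. \tag{2.1}
$$
The $\nu_i$ are unique up to a constant orthogonal matrix. The *parallels* of $\operatorname{Tan}(f)$ are the maps $f+s\tau+\sum r_i\nu_i$, where $r\in\mathbf R^{N-2}$.

Following [I20, Theorem 2.17], define the directrix by $g_r=f+\sum r_i(\rho_i\tau+\nu_i)$. By (2.1),
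$$
g_r'=b_r\tau,\qquad b_r=a+\sum_i r_i\rho_i'. \tag{2.2}
$$
After a shift of $s$, the parallel becomes
$$
P_r(t,s)=g_r(t)+s\tau(t)=\operatorname{Tan}(g_r)(t,s).
$$
Its singular locus is $\{s=0\}$, and the kernel there is spanned by $\partial_t-b_r\partial_s$.

## 3. Classification of generic singularities

A curve-germ $g$ has *type* $S=(d_1<\dots<d_N)$ if, in suitable affine coordinates, its components are $t^d+O(t^{d+1})$, $d\in S$. We index these coordinates and the basis vectors $e_d$ by $d\in S$. Put
$$
S_n=(n,n+1,\dots,n+N-1),\qquad S_n'=(n,n+1,\dots,n+N-2,\ n+N).
$$

**Theorem 3.1.** *For a generic frontal curve and every $(t,r)\in I\times\mathbf R^{N-2}$, the type of $g_r$ at $t$ is $S_n$ with $1\le n\le N$, or $S_n'$ with $1\le n\le N-1$. The loci of these types are submanifolds of codimension $n-1$ and $n$ respectively.*

For a fixed $n\ge1$ and for $d\ge n$, put
$$
X_d=t^d+d\,s\,t^{d-n}.
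$$
In each of the following germs, $n$ is the smallest index. Zero components are appended if the target has larger dimension.
$$
\begin{aligned}
\mathrm O_n&=(X_n,\dots,X_{2n+1}) &&(n\ge1),\\
\mathrm U_k&=(X_2,X_3,X_4,X_2^kX_5) &&(k\ge1),\\
\mathrm C_n&=(X_n,\dots,X_{2n}) &&(n\ge3),\\
\mathrm C_n'&=(X_n,\dots,X_{2n-1},X_{2n+1}) &&(n\ge3),\\
\mathrm M_n(\lambda)&=(X_n,\dots,X_{2n-1})+\sum_{j=2}^{n-2}\lambda_jX_{2n+1}\,e_{2n+1-j} &&(n\ge4).
\end{aligned}
$$
Here $\mathrm O_1$ is the cuspidal edge and $\mathrm O_2$ is the open swallowtail. The germs $\mathrm U_1$ and $\mathrm C_3$ are the unfurled swallowtail and the cuspidal swallowtail of [I23]. The germ $\mathrm M_4(\pm1)$ is the tangent surface of $(t^4,t^5,t^6,t^7\pm t^9)$.

**Theorem 3.2** (All parallels in $\mathbf R^4$). *For a generic frontal curve in $\mathbf R^4$, every singularity of every parallel is diffeomorphic to one in the following table. Codimensions are taken in the $(t,r)$-space.*

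| type | singularity | codimension |
|---|---|---|
| $(1,2,3,4)$ | $\mathrm O_1$ | 0 |
| $(1,2,3,5)$ | $\mathrm O_1$ | 1 |
| $(2,3,4,5)$ | $\mathrm O_2$ | 1 |
| $(2,3,4,6)$ | $\mathrm U_1$ | 2 |
| $(3,4,5,6)$ | $\mathrm C_3$ | 2 |
| $(2,3,4,6)$ | $\mathrm U_2$ | 3 |
| $(3,4,5,7)$ | $\mathrm C_3'$ | 3 |
| $(4,5,6,7)$ | $\mathrm M_4(1)$ or $\mathrm M_4(-1)$ | 3 |

The first five rows are those of [I23, Theorem 3.8].

**Theorem 3.3** (All parallels in $\mathbf R^N$, $N\ge5$). *For a generic frontal curve in $\mathbf R^N$ with $N\ge5$, every singularity of every parallel is diffeomorphic to one in the following table.*

| type | singularity | codimension |
|---|---|---|
| $S_n$, $n\le N-2$ | $\mathrm O_n$ | $n-1$ |
| $S_n'$, $n\le N-3$ | $\mathrm O_n$ | $n$ |
| $S'_{N-2}$ | $\mathrm C_{N-2}$ | $N-2$ |
| $S_{N-1}$ | $\mathrm C_{N-1}$ | $N-2$ |
| $S'_{N-1}$ | $\mathrm C'_{N-1}$ | $N-1$ |
| $S_N$ | $\mathrm M_N(\pm1,\lambda_3,\dots,\lambda_{N-2})$ | $N-1$ |

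**Theorem 3.4** (The lists are exact). *Let $N\ge4$.*

1. *$\mathrm M_N(\lambda)$ and $\mathrm M_N(\lambda')$ are diffeomorphic if and only if there is $c\ne0$ with $\lambda_j'=c^j\lambda_j$ for all $j$. Apart from this, germs with different names in the table for $\mathbf R^N$ are not diffeomorphic.*
2. *Let $\mathcal O$ be any open dense set of frontal curves. Every germ in the table other than $\mathrm M_N(\lambda)$ occurs on a parallel for some curve in $\mathcal O$. So does $\mathrm M_N(\lambda)$, for all $\lambda$ in an open dense subset of $\mathbf R^{N-3}$.*

We turn to bifurcations. Two families $\mathbf F(t,s,r)$ and $\mathbf F'(t,s,r)$ are *equivalent* if the germs $(\mathbf F,r)$ and $(\mathbf F',r)$ are related by source and target diffeomorphisms covering the same diffeomorphism of the $r$-space.

Put $m=\max(n-2,0)$ for the type $S_n$, and $m=n-1$ for the type $S_n'$. Define
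$$
B=t^{n-1}+\sum_{i=1}^m r_it^{i-1},\qquad
\mathbf X_d=d\Big(\int_0^t t^{d-n}B\,dt+s\,t^{d-n}\Big).
$$
Thus $\mathbf X_d=X_d$ at $r=0$.

**Theorem 3.5** (Bifurcations). *For a generic frontal curve, consider a singular point of a parallel at which the directrix has type $S$. The germ of the family $(P_r)$ at this point is equivalent to:*

1. *$(\mathbf X_d)_{d\in S}$, if $S$ is neither $S_N$ nor $(2,3,4,6)$;*
2. *$(X_2,X_3,X_4,(X_2+r_1)X_5)$ or $(X_2,X_3,X_4,(X_2^2+r_2X_2+r_1)X_5)$, if $S=(2,3,4,6)$;*
3. *$(\mathbf X_d)_{d\in S}+\sum_{j=2}^{N-2}\lambda_j(r)\mathbf X_{2N+1}e_{2N+1-j}$, for smooth functions $\lambda_j$ with $\lambda_2\equiv\pm1$, if $S=S_N$.*

In particular, the list of bifurcations in $\mathbf R^4$ is finite. For $N\ge5$ we do not determine when two families in (3) with the same $\lambda(0)$ are equivalent.

## 4. Types of directrices

Call a curve $\alpha:I\to\mathbf R^M$ *ordinary* at $t$ if $\alpha,\alpha',\dots,\alpha^{(M-1)}$ form a basis there. Call it *simply flat* at $t$ if it is not ordinary but $\alpha,\dots,\alpha^{(M-2)},\alpha^{(M)}$ form a basis.

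The non-zero linear combinations of the components have vanishing orders $0,\dots,M-1$ in the first case, and $0,\dots,M-2,M$ in the second. In the second case the Wronskian has a simple zero. Non-ordinary jets have codimension $1$, and jets of neither kind have codimension $2$.

Put $\alpha=(a,\rho_1',\dots,\rho_{N-2}')$ and consider two conditions.

- **(G1)** At every point, $\tau$ is ordinary or simply flat. In particular $\kappa\ne0$.
- **(G2)** At every point, $\alpha$ is ordinary or simply flat, and it is ordinary wherever $\tau$ is not.

We use the following form of Thom's transversality theorem [GG]. A semi-algebraic set of jets of $(a,\tau)$ of codimension at least $2$ is avoided generically, because its closure has the same codimension.

Let $\widetilde J$ be the space of $K$-jets of $(a,\tau)$ with $\tau'\ne0$, together with a choice of the vectors $\nu_i$ at the base point. Here $K$ is large. By (2.1), $\widetilde J$ is parametrized semi-algebraically by the base point, the orthonormal frame, and arbitrary jets $j^Ka$, $j^{K-1}\kappa$, $j^{K-2}\rho_i$ with $\kappa>0$. Our conditions do not depend on the choice of the $\nu_i$, so codimensions may be computed in $\widetilde J$.

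It follows that (G1) and the first half of (G2) fail in codimension $2$. For the second half, the matrix $(\rho_i^{(j)})_{1\le j\le N-1}$ has rank $N-2$ outside codimension $2$. Where it has this rank, the Wronskian of $\alpha$ is a non-zero linear form in the jet of $a$. The Wronskian $W$ of $\tau$ does not involve $a$. So the two vanish together in codimension $2$. Hence (G1) and (G2) are generic.

**Lemma 4.1.** *Assume (G1) and (G2), and let $n-1$ be the order of $b_r$ at $t_0$. Then $n\le N$, and $n\le N-1$ if $\tau$ is simply flat at $t_0$. For $m\le\min(n-1,N-2)$, the functions $\rho_i'$ span all function-germs modulo $(t-t_0)^m$.*

*Proof.* By (2.2), $b_r$ is a non-zero linear combination of the components of $\alpha$. This gives the bounds on $n$. By (G2), $b_r$ and the $\rho_i'$ together span all germs modulo $(t-t_0)^{N-2}$. Since $b_r\equiv0$ modulo $(t-t_0)^m$, the last claim follows. ∎

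*Proof of Theorem 3.1.* By (2.2), the type of $g_r$ at $t_0$ is $S_n$ if $\tau$ is ordinary, and $S_n'$ if $\tau$ is simply flat. Lemma 4.1 bounds $n$.

The locus of $S_n$ is locally given by the $n-1$ equations $b_r=\dots=b_r^{(n-2)}=0$. For $n\ge2$, the first $n-2$ of them have independent $r$-differentials by Lemma 4.1, and only the last has non-zero $t$-derivative.

For $S_n'$ we add the equation $W(t)=0$, which has a simple root. In this case all $n-1$ earlier equations have independent $r$-differentials. So in both cases the equations are independent. ∎

## 5. Cuspidal swallowtails of higher multiplicity

Fix $n$. Let $\mathcal E$ and $\mathcal E_t$ be the rings of function-germs in $(t,s)$ and in $t$. Put
$$
\eta=\partial_t-t^{n-1}\partial_s,\qquad \mathcal R=\{h\in\mathcal E:\ \eta h\in s\mathcal E\}.
$$
For $\varphi\in\mathbf R+t^n\mathcal E_t$ put $L\varphi=\varphi+s\varphi'/t^{n-1}$, so that $X_d=Lt^d$. Expansion in $s$ gives
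$$
\mathcal R=L(\mathbf R+t^n\mathcal E_t)\oplus s^2\mathcal E. \tag{5.1}
$$
If $g$ has type $S=(n,n+1,\dots)$, then $\operatorname{Tan}(g)$ is right equivalent to $Lg$. The singular locus of $Lg$ is $\{s=0\}$, with kernel $\eta$. For a germ $F$ with components in $\mathcal R$, let $\mathcal A_F\subset\mathcal R$ be the algebra of smooth functions of $F$.

Give $t$ weight $1$ and $s$ weight $n$. Let $\mathcal E^k$ be the ideal generated by the monomials of weight at least $k$, and put $\mathcal R^k=\mathcal R\cap\mathcal E^k$. Let $R=\bigoplus R_k$ be the graded algebra of polynomials in $\mathcal R$.

Put $F_S=(X_d)_{d\in S}$, and let $A=\bigoplus A_k\subset R$ be the algebra generated by its components. We say that $F$ has *principal part* $F_S$ if $F_d-X_d\in\mathcal R^{d+1}$ for all $d\in S$. This holds for $F=Lg$.

**Lemma 5.1.** *In each of the following cases, $R=A+\sum_{k\in G}\mathbf RX_k$.*

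| case | $S$ | $G$ |
|---|---|---|
| (a) | $(n,\dots,2n+1,\dots)$, $n\ge1$ | empty |
| (b) | $(n,\dots,2n)$ or $(n,\dots,2n,2n+2)$, $n\ge3$ | $2n+1$ |
| (c) | $(n,\dots,2n-1,2n+1)$, $n\ge3$ | $2n$, and also $9$ if $n=3$ |
| (d) | $(n,\dots,2n-1)$, $n\ge4$ | $2n$, $2n+1$, and also $13$ if $n=4$ |

*Proof.* Put $u=X_n$, so that $\eta u=0$. If a polynomial $uh$ lies in $R$, then $s$ divides $u\,\eta h$, and hence $h\in R$. Every element of $R_k$ restricts to a multiple of $t^k$ on the curve $u=0$. Therefore
$$
R_k=uR_{k-n}+\mathbf RY
$$
for any $Y\in R_k$ with non-zero restriction to that curve.

On $u=0$ we have $X_k=(1-k/n)t^k$. So for $k>n$ we may take $Y=X_k$, or any monomial of weight $k$ in the $X_d$ with $d\in S\setminus\{n\}$. By induction,
$$
R=A+\sum_{k\in G_0}\mathbf R[u]X_k,
$$
where $G_0$ consists of the integers $k>n$ that are not sums of elements of $S\setminus\{n\}$. In the four cases $G_0$ is $\emptyset$, $\{2n+1\}$, $\{2n\}$ and $\{2n,2n+1\}$. Indeed, sums of at most two elements give the $n+1$ integers following $\max(G_0\cup\{n\})$, and $n+1\in S$.

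Next we use the identity
$$
X_iX_j=X_{i+j}+ij\,s^2t^{i+j-2n}. \tag{5.2}
$$
For fixed $k$, it shows that $X_k$ and the products $X_iX_j$ with $i+j=k$, $i\le j$, lie in a plane spanned by any two of them. Writing $\langle\ \rangle$ for the real span, we get
$$
\begin{aligned}
uX_{2n+1}&\in\langle X_{n+1}X_{2n},\ X_{n+2}X_{2n-1}\rangle &&(n\ge3),\\
uX_{2n}&\in\langle X_{n+1}X_{2n-1},\ X_{n+2}X_{2n-2}\rangle &&(n\ge4),\\
uX_{2n+1}&\in\langle X_{n+2}X_{2n-1},\ X_{n+3}X_{2n-2}\rangle &&(n\ge5).
\end{aligned}
$$
This leaves two cases.

In (c) with $n=3$, we have $uX_6\in\langle X_9,X_4X_5\rangle$. Also $X_8\in\langle uX_5,X_4^2\rangle\subset A$, so $uX_9\in\langle X_4X_8,X_5X_7\rangle\subset A$. Hence $u^2X_6\in A$.

In (d) with $n=4$, we have $uX_9\in\langle X_{13},X_6X_7\rangle$. Since $uX_8\in A$, we also have $u^2X_9\in\langle uX_8X_5,uX_6X_7\rangle\subset A$. ∎

For the rest of this section $S$ is as in Lemma 5.1, and $\mathfrak m$ is the maximal ideal of the target.

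**Lemma 5.2.** *Let $F$ have principal part $F_S$. For every $l$ there is $K$ with $\mathcal R^K\subset F^*(\mathfrak m^l)$.*

*Proof.* The germ $F$ is finite, because $F_{n+1}$ has order $n+1$ on the smooth curve $F_n=0$. By Malgrange's preparation theorem, $s^2\mathcal E$ and $\mathcal R/s^2\mathcal E\cong\mathbf R+t^n\mathcal E_t$ are finite modules via $F$. Hence so is $\mathcal R$.

We claim that, for each $l$, we have $\mathcal R^K\subset\mathfrak m^l\mathcal R$ when $K$ is large. Given $h\in\mathcal R^K$, write $h(t,0)=F_n(t,0)^l\varphi(t)$ with $\varphi\in t^{K-nl}\mathcal E_t$. Then $h-F_n^lL\varphi\in s^2\mathcal E^{K-2n}$. Since $F$ is finite, this ideal lies in $\mathfrak m^ls^2\mathcal E$ for large $K$. The claim follows.

Choose $k\ge1$ larger than all elements of $G$. Repeated use of Lemma 5.1 gives $\mathcal R^k\subset\mathcal A_F+\mathcal R^K$ for every $K$. Thus
$$
\mathfrak m^k\mathcal R\subset\mathcal A_F+\mathfrak m^{k+1}\mathcal R.
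$$
Nakayama's lemma, applied to $\mathfrak m^k(\mathcal R/\mathcal A_F)$, gives $\mathfrak m^k\mathcal R\subset\mathcal A_F$. Finally, $\mathcal R^K\subset\mathfrak m^{k+l}\mathcal R\subset F^*(\mathfrak m^l)$ for large $K$. ∎

In cases (b)–(d) we use the vector fields of weight $j$
$$
\xi_j=t^{j+1}\partial_t+(n+j)t^js\,\partial_s\quad(j\ge1),\qquad
\zeta_j=t^{j-n+1}s\,\eta\quad(j\ge n-1).
$$
They are tangent to $\{s=0\}$, and along that curve their brackets with $\eta$ are proportional to $\eta$. So their flows preserve $\mathcal R$. Direct calculation gives
$$
\xi_jX_d=dX_{d+j},\qquad \zeta_jX_d=d(d-n)s^2t^{d+j-2n}.
$$
Put $V_j=\bigoplus_{d\in S}R_{d+j}e_d$. In case (d), put $w_j=X_{2n+1}e_{2n+1-j}$ for $2\le j\le n-2$.

**Lemma 5.3.** *For $j\ge1$, the space $V_j$ is spanned, modulo $\bigoplus_d A_{d+j}e_d$, by those of $\xi_jF_S$, $\zeta_jF_S$, $w_j$ that are defined.*

*Proof.* By Lemma 5.1, the quotient is spanned by the vectors $X_ke_{k-j}$ with $k\in G$ and $k-j\in S$. If there is just one such vector, $\xi_jF_S$ suffices. There is more than one only in the following two situations.

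In case (d) with $2\le j\le n$, put $d=2n-j$. Then
$$
\xi_jF_S\equiv dX_{2n}e_d+(d+1)X_{2n+1}e_{d+1}.
$$
For $j\le n-2$, this vector and $w_j$ span the quotient. For $j=n-1$ and $j=n$, (5.2) gives
$$
-n\,\zeta_jF_S\equiv\Big(1-\frac jn\Big)dX_{2n}e_d+\Big(1-\frac j{n+1}\Big)(d+1)X_{2n+1}e_{d+1},
$$
and the two rows of coefficients are independent.

In case (c) with $n=3$ and $j=2$, we have
$$
\xi_2F_S\equiv4X_6e_4+7X_9e_7,\qquad -\zeta_2F_S\equiv\tfrac49X_6e_4+\tfrac75X_9e_7.
$$
Again the rows are independent. ∎

**Proposition 5.4.** *The tangent surface of any curve of type $S$ is diffeomorphic to $\mathrm O_n$, $\mathrm C_n$, $\mathrm C_n'$ or some $\mathrm M_n(\lambda)$, in cases (a), (b), (c), (d) respectively.*

*Proof.* Start with $F=Lg$. Suppose inductively that
$$
F=F_S+\sum_{i<j}\lambda_iw_i+v+(\text{terms of higher weight}),\qquad v\in V_j,
$$
where undefined $w_i$ are omitted. By Lemma 5.3, $v=Y(F_S)+\xi F_S+\lambda_jw_j$. Here $Y_d$ is a polynomial of weight $d+j$, and $\xi$ is a combination of $\xi_j$ and $\zeta_j$.

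Replace $F$ by $(\mathrm{id}-Y)\circ F\circ\exp(-\xi)$. This replaces $v$ by $\lambda_jw_j$ and leaves the lower terms unchanged.

After finitely many steps, Lemma 5.2 applied to $F_S+\sum\lambda_jw_j$ shows that the remainder can be removed by a target diffeomorphism tangent to the identity to high order. In cases (a) and (b), each component $X_d$ with $d\ge2n+2$ is a polynomial in the earlier ones, by Lemma 5.1. So it can be replaced by zero. ∎

To distinguish the normal forms we describe the possible source diffeomorphisms.

**Lemma 5.5.** *Let $n\ge2$. Let $\sigma$ be a diffeomorphism-germ preserving $\{s=0\}$ and the line field $\mathbf R\eta$ along it. Write $\sigma(t,0)=(\theta(t),0)$ and $c=\theta'(0)$. Then $\sigma^*$ preserves each $\mathcal R^k$ and acts on $\mathcal R^k/\mathcal R^{k+1}$ as multiplication by $c^k$. If $\varphi$ has order $k\ge n$, then*
$$
\sigma^*L\varphi\equiv L(\varphi\circ\theta)\pmod{\mathcal R^{k+n-1}}.
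$$

*Proof.* Put $\hat\theta(t,s)=(\theta,\ s\,\theta'(\theta/t)^{n-1})$. Then $\hat\theta^*L\varphi=L(\varphi\circ\theta)$. So $\hat\theta^*$ preserves $\mathcal R$, and it acts on the graded pieces as stated.

Write $\sigma=\hat\theta\circ\sigma_0$, where $\sigma_0=(t+sp,\ s+sq)$ with $p,q\in\mathcal E$. The function $\sigma_0^*X_n-X_n$ lies in $\mathcal R$ and vanishes on $s=0$. By (5.1) it is divisible by $s^2$. Hence $q+t^{n-1}p\in s\mathcal E$, so $q\in\mathcal E^{n-1}$. Therefore $\sigma_0^*-\mathrm{id}$ raises weights by at least $n-1$. ∎

**Proposition 5.6.** *$\mathrm M_n(\lambda)$ and $\mathrm M_n(\lambda')$ are diffeomorphic if and only if $\lambda_j'=c^j\lambda_j$ for some $c\ne0$ and all $j$.*

*Proof.* Sufficiency follows from the substitution $(t,s)\mapsto(ct,c^ns)$.

Conversely, call the two germs $F$ and $F'$. An equivalence gives a diffeomorphism $\sigma$ as in Lemma 5.5 with $\sigma^*\mathcal A_F=\mathcal A_{F'}$. Modulo $\mathcal R^{2n+2}$, the algebra $\mathcal A_{F'}$ is spanned by $1$, the components of $F'$, $X_n^2$ and $X_nX_{n+1}$. Only the last two contain $s^2$, in the terms $s^2$ and $s^2t$ respectively.

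Write $F_d=L\varphi_d$. Since $L(\varphi_d\circ\theta)$ has degree one in $s$, Lemma 5.5 gives two facts.

- For $d\ge n+2$, the coefficient of $t^{2n}$ in $\varphi_d\circ\theta$ is zero.
- For $d\ge n+3$, the function $\varphi_d\circ\theta$ is a linear combination of the components of $F'(t,0)$ modulo $t^{2n+2}$.

Suppose that $\theta=ct(1+\theta_jt^j+\cdots)$ with $\theta_j\ne0$ and $1\le j\le n-2$. The coefficient of $t^{2n}$ in $\varphi_{2n-j}\circ\theta$ is then $(2n-j)c^{2n-j}\theta_j\ne0$, contradicting the first fact. Hence $\theta=ct+O(t^n)$.

For $d=2n+1-j\ge n+3$ we now have
$$
\varphi_d\circ\theta\equiv c^d\big(t^d+c^j\lambda_jt^{2n+1}\big)\pmod{t^{2n+2}}.
$$
The second fact gives $\lambda_j'=c^j\lambda_j$. ∎

The source diffeomorphisms used in Proposition 5.4 have $c=1$. So a parametrized curve $g$ of type $(n,\dots,2n-1)$ has a well-defined invariant $\lambda(g)\in\mathbf R^{n-3}$.

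**Corollary 5.7.** *The invariant $\lambda(g)$ is a rational function of a finite jet of $g$. Let $g^z$ be the curve with velocity $(1+\sum_{j=2}^{n-2}z_jt^j)\,g'$. Then $z\mapsto\lambda(g^z)$ is a diffeomorphism of $\mathbf R^{n-3}$.*

*Proof.* Adapted affine coordinates can be chosen rationally in the jet. Write $g_d=t^d+\sum_jc_{d,j}t^{d+j}$. Carry out the reduction of Proposition 5.4 with a fixed linear rule for decomposing each $V_j$. It gives
$$
\lambda_j=c_{2n+1-j,\,j}-\frac{2n+1-j}{2n-j}\,c_{2n-j,\,j}+(\text{a polynomial in the }c_{d,i}\text{ with }i<j).
$$
The variable $z_j$ does not affect $c_{d,i}$ for $i<j$, and it adds $dz_j/(d+j)$ to $c_{d,j}$. So $z\mapsto\lambda(g^z)$ is a triangular polynomial map. Its diagonal coefficients are $(2n+1-j)\big(\frac1{2n+1}-\frac1{2n}\big)\ne0$. ∎

## 6. Openings of the swallowtail in $\mathbf R^4$

In this section $n=2$. In [I23, Theorem 6.1] the tangent surfaces of type $(2,3,4,6)$ are reduced to a form containing a function of two variables. We reduce this to a function of one variable and identify its meaning.

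**Lemma 6.1.** *Every $h\in\mathcal R$ depending smoothly on parameters $r$ can be written as*
$$
h=h_0(X_2,X_3,X_4,r)+\psi(X_2,r)X_5.
$$

*Proof.* As in Lemma 5.2, these functions form a finite module via $(X_2,X_3,r)$. As in Lemma 5.1, restriction to $X_2=0$ identifies $\mathcal R/X_2\mathcal R$ with $\mathbf R+t^3\mathcal E_t$. So $1,X_4,X_5$ span $\mathcal R/(X_2,X_3)\mathcal R$, and by Nakayama's lemma they generate the module.

By (5.2), $X_3X_5\in\langle X_2X_6,X_4^2\rangle$ and $X_6=9X_2X_4-8X_3^2$. Hence multiples of $X_3X_5$ can be absorbed in $h_0$. ∎

The double curve of the swallowtail $(X_2,X_3,X_4)$ is $\Gamma(t)=(t,-t^2/3)$. On it $X_d=(1-d/3)t^d$. Omitting parameters, we obtain
$$
h(\Gamma(t))-h(\Gamma(-t))=-\tfrac43\,t^5\,\psi(t^2/3). \tag{6.1}
$$
Thus $\psi$ measures how far $h$ separates the two sheets along the double curve. In particular,
$$
h\equiv\omega X_{2k+5}\pmod{\mathcal R^{2k+6}}\quad\Longrightarrow\quad
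\psi(u)=3^k(k+1)\,\omega\,u^k+O(u^{k+1}). \tag{6.2}
$$

**Proposition 6.2.** *Let $g_r'=b_r\tau$ be a family of curve-germs in $\mathbf R^4$. Suppose that $b_0$ has a simple zero at $0$, and that the projection $\bar\tau$ of $\tau$ to the first three coordinates is ordinary there. Then the family of tangent surfaces is equivalent, without changing $r$, to*
$$
(X_2,\ X_3,\ X_4,\ \psi(X_2,r)X_5).
$$
*The order $k$ of $\psi(\cdot,0)$ is a diffeomorphism invariant of $\operatorname{Tan}(g_0)$. This germ is diffeomorphic to $\mathrm O_2$ if $k=0$, and to $\mathrm U_k$ if $1\le k<\infty$.*

*Proof.* For the first three components we use the classical generating family (see [S]),
$$
H(t,x,r)=\det\big(x-\bar g_r(t),\ \bar\tau(t),\ \bar\tau'(t)\big).
$$
The surface $H=H_t=0$ is parametrized by $x=\bar g_r+s\bar\tau$. So its projection to the $x$-space is $\operatorname{Tan}(\bar g_r)$.

The function $H(t,\bar g_0(0),0)$ has order $4$. The vector $\bar\tau\times\bar\tau'$ and its first two derivatives are independent. Hence $H$ is a contact-miniversal unfolding of $t^4$ already in the parameters $x$. By the versality theorem [AGV], the family $\operatorname{Tan}(\bar g_r)$ is equivalent to the constant family $(X_2,X_3,X_4)$.

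The differential of the fourth component vanishes on the kernel along the singular locus. So that component belongs to $\mathcal R$, and Lemma 6.1 gives the stated form. If $k<\infty$, we divide the last target coordinate by a unit to obtain $\mathrm O_2$ or $\mathrm U_k$.

Let $F$ be the stated form at $r=0$. By Lemma 6.1 and (6.1), the space $\mathcal A_F+\mathcal R^{2l+4}$ consists of those $h$ whose function $\psi$ has order at least $\min(k,l)$. Hence
$$
\dim\mathcal R/(\mathcal A_F+\mathcal R^{2l+4})=\min(k,l). \tag{6.3}
$$
By Lemma 5.5, $k$ is an invariant. ∎

For a curve of type $(2,3,4,6)$ with $g'=b\tau$, choose linear coordinates such that
$$
\tau=(1+\cdots,\ t+\cdots,\ t^2+\gamma t^3+\cdots,\ t^4+\delta t^5+\cdots).
$$
Put $\beta=b''(0)/(2b'(0))$ and $\Delta=2\beta+7\gamma-5\delta$.

**Lemma 6.3.** *For this type, $\psi(0)=0$ and $\psi'(0)$ is a non-zero multiple of $\Delta$. The factor depends smoothly on parameters.*

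*Proof.* Up to constant factors, the last two components of $g$ are
$$
t^4+\tfrac45(\beta+\gamma)t^5+\cdots,\qquad t^6+\tfrac67(\beta+\delta)t^7+\cdots.
$$
Substitute $t-\frac15(\beta+\gamma)t^2$ for $t$, and make a linear change of the first three coordinates. The curve becomes
$$
\big(t^2+O(t^4),\ t^3+O(t^5),\ t^4+O(t^6),\ t^6-\tfrac6{35}\Delta\,t^7+O(t^8)\big).
$$
For $F=Lg$ this gives
$$
F_6-9F_2F_4+8F_3^2\equiv-\tfrac6{35}\Delta\,X_7\pmod{\mathcal R^8}.
$$
Now apply Lemma 5.5 and (6.2). ∎

**Lemma 6.4.** *Assume (G1) and (G2), and let $g_{r^0}$ have type $(2,3,4,6)$ at $t=0$. Then $r\mapsto\psi(0,r)$ is a submersion at $r^0$. If $\psi_u(0,r^0)=0$, then $r\mapsto(\psi(0,r),\psi_u(0,r))$ is a local diffeomorphism.*

*Proof.* Let $t(r)$ be the zero of $b_r$ near $0$. By Lemma 4.1, $t(r)$ is a submersion. Subtract from the fourth coordinate an affine function of the first three, so that the fourth component of $g_r$ has order at least $5$ at $t(r)$. Its coefficient of degree $5$ is a unit times $W(t(r))$. By Lemma 5.5 and (6.2), the same is true of $\psi(0,r)$. Since $W$ has a simple zero, the first claim follows.

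The zero set of $\psi(0,r)$ is the line $b_r(0)=0$. Since $\alpha$ is ordinary at $0$, the $2$-jet of the derivative of $b_r$ along this line is independent of the $2$-jet of $b_r$. So $\beta$ has non-zero derivative along the line, while $\gamma$ and $\delta$ are constant. Lemma 6.3 gives the second claim. ∎

## 7. Genericity and realization

*Proof of Theorems 3.2 and 3.3.* We add one condition.

- **(G3)** No directrix has a point of type $S_N$ with $\lambda_2=0$, or a point of type $(2,3,4,6)$ with $\operatorname{ord}\psi\ge3$.

We first show that the excluded jets of $(b,\tau)$ form a semi-algebraic set of codimension at least $N$. For the type $S_N$, the vanishing of $b$ to order $N-1$ imposes $N-1$ conditions. By Corollary 5.7, the equation $\lambda_2=0$ imposes one more.

The type $(2,3,4,6)$ occurs for $N=4$ and imposes two conditions. By (6.3) with $l=3$, the inequality $\operatorname{ord}\psi\ge3$ is a rank condition on a finite jet of $g$. Add $z_1t^7+z_2t^9$ to the last component of $g$. By Lemma 5.5 and (6.2), this adds $z_1\psi_1+z_2\psi_2$ to $\psi$, where $\operatorname{ord}\psi_i=i$. So at most one value of $(z_1,z_2)$ is excluded, and the inequality has codimension at least $2$ among jets of this type.

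The same holds for jets of $(b,\tau)$, because on $\{b(0)=0,\ b'(0)\ne0\}$ the map $(b,\tau)\mapsto(b/t)\tau=g'/t$ is a submersion on jets. The total codimension is at least $4$.

By (2.2), the map from $\widetilde J\times\mathbf R^{N-2}$ to the $(K-3)$-jets of $(b_r,\tau)$ is a submersion. So the excluded set has codimension at least $N$ in $\widetilde J\times\mathbf R^{N-2}$. Its projection to $\widetilde J$ is semi-algebraic of codimension at least $2$. Hence (G3) is generic.

The tables now follow from Theorem 3.1, Propositions 5.4 and 6.2, and Lemmas 6.3 and 6.4. Proposition 5.6 allows us to scale $\lambda_2$ to $\pm1$. ∎

*Proof of Theorem 3.4.* (1) The number $n$ is the order of the restriction of the germ to its singular curve, so it is an invariant. For fixed $n\ge3$, the least $k$ with $\mathcal R^k\not\subset\mathcal A_F+\mathcal R^{k+1}$ is an invariant by Lemma 5.5. By Lemma 5.1 and (5.2), it equals $\infty$ for $\mathrm O_n$, $2n+1$ for $\mathrm C_n$, and $2n$ for $\mathrm C_n'$. Propositions 5.6 and 6.2 settle the remaining cases.

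(2) We may shrink $\mathcal O$ so that its members satisfy (G1)–(G3). Assume $0\in I$. We construct curves from (2.1), with $\kappa=1$ and prescribed $\rho_i$.

For $e=\sum z_i\nu_i(0)$, the function $y=e\cdot\tau$ satisfies $y(0)=y'(0)=0$ and
$$
y''=-y+\sum_i\rho_i\Big(z_i-\int_0^t\rho_iy'\,dt\Big).
$$
So if $\sum z_i\rho_i$ has order $l$, then $y$ has order $l+2$ and
$$
y''=\sum_i z_i\rho_i+O(t^{l+2}). \tag{7.1}
$$
Consequently $\tau$ is ordinary at $0$ for the choice $\rho_i=(1+t)^i$. It is simply flat at $0$ for the choice
$$
\rho_1=1+t^{N-3},\qquad \rho_i=t^{i-1}\ \ (2\le i\le N-3),\qquad \rho_{N-2}=t^{N-2}.
$$
For both choices the $\rho_i'$ span all germs modulo $t^{N-2}$.

Taking $a$ of order $n-1$, we obtain each type of Theorem 3.1 at $(t,r)=(0,0)$. As in §4, the equations of its locus are independent there. So the type persists for all nearby curves, and in particular for some curve in $\mathcal O$. This proves the claim for $\mathrm O_n$, $\mathrm C_n$ and $\mathrm C_n'$.

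For $N=4$ the second choice is $\rho_1=1+t$, $\rho_2=t^2$. By (7.1), $\gamma=1/3$ and $\delta=0$. Take $a=t-\frac76t^2$. On the line $r_1=0$ we get
$$
\Delta=\frac73\Big(1-\frac1{1+2r_2}\Big).
$$
This has a simple zero at $r_2=0$, which persists for nearby curves. For a nearby curve in $\mathcal O$, Lemma 6.3 and (G3) give $\mathrm U_2$ at the zero and $\mathrm U_1$ at the neighbouring points of the line.

Finally, let $\lambda^0\in\mathbf R^{N-3}$. By Corollary 5.7 we can choose $a$ so that the point of type $S_N$ constructed above has invariant $\lambda^0$. On a neighbourhood $\mathcal U$ of this curve, the persisting point defines a continuous map $\lambda:\mathcal U\to\mathbf R^{N-3}$.

This map is open, because for small $z$ the changes in Corollary 5.7 are realized by small compactly supported changes of $a$. Thus $\lambda(\mathcal U\cap\mathcal O)$ is open and has $\lambda^0$ in its closure. Since $\lambda^0$ was arbitrary, the claim follows. ∎

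## 8. Bifurcations of parallels

We use the following theorem of Ishikawa (see [I12, §6]).

> If a smooth map-germ $\Phi$ is finite and has corank at most one, then its ramification module is finitely generated via $\Phi^*$.

Here the ramification module consists of the functions $h$ such that $dh$ is a combination of the $d\Phi_i$ with smooth coefficients.

*Proof of Theorem 3.5.* Assume (G1)–(G3), and centre all coordinates at the given point.

For the type $(2,3,4,6)$, apply the preparation theorem to $\psi(u,r)$ in Proposition 6.2. It is a unit times a monic polynomial in $u$ of degree $1$ or $2$. By Lemma 6.4, the coefficients of that polynomial can be taken as parameters. This proves (2).

The other types are those of Lemma 5.1. We treat them in four steps.

**Step 1. The principal part.** By the preparation theorem, $b_r$ is a unit times $t^{n-1}+\sum_{i=1}^{n-1}c_i(r)t^{i-1}$. By Lemma 4.1, $(c_1,\dots,c_m)$ is a submersion.

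If $S=S_n$ with $n\ge2$, translate $t$ to remove $c_{n-1}$. This changes the other coefficients only by terms of second order in $r$. If $S=S_n'$, make no translation. After a change of parameters, the polynomial is $B$.

Absorb the unit in $\tau$ and rescale $s$. At $t=0$, the new $\tau$ is ordinary for all $r$, or simply flat for all $r$. So after an affine change depending smoothly on $r$, the family has components
$$
\mathbf F_d=\int_0^tB\tau_d\,dt+s\tau_d,\qquad \tau_d=d\,t^{d-n}+O(t^{d-n+1}).
$$
Give $r_i$ weight $n-i$ for $i\le m$, and give the other parameters weight $1$. Then $\mathbf F$ has principal part $\mathbf F_S=(\mathbf X_d)_{d\in S}$.

Put $\eta_B=\partial_t-B\partial_s$. The components of $\mathbf F$ lie in the ring $\mathcal R_B$ of functions $h$ with $\eta_Bh$ divisible by $s$. Such a function has a unique expression
$$
h=h_0(r)+\int_0^tBh_1(t,r)\,dt+s\,h_1(t,r)+s^2h_2(t,s,r).
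$$
Hence restriction to $r=0$ maps $\mathcal R_B$ onto $\mathcal R$, with kernel $\sum_i r_i\mathcal R_B$. The corresponding statement holds in the presence of further parameters.

**Step 2. The member at $r=0$.** In cases (b)–(d), we extend the vector fields of §5 to the family. Put $\tilde\zeta_j=t^{j-n+1}s\,\eta_B$. Polynomial division gives a weighted homogeneous identity
$$
t^{j+1}B_t=q(t,r)B+\chi_0(r)B_t+\sum_{i=1}^m\chi_i(r)t^{i-1},\qquad \chi_i(0)=0.
$$
With $p=t^{j+1}-\chi_0$, put
$$
\tilde\xi_j=p\,\partial_t+(p_t+q)s\,\partial_s-\sum_{i=1}^m\chi_i\partial_{r_i}.
$$
Then $\tilde\xi_jB=qB$, and therefore $[\tilde\xi_j,\eta_B]=-p_t\eta_B$ on $s=0$.

These fields have weight $j$, project to the $r$-space, and restrict to $\xi_j$ and $\zeta_j$ on $r=0$. Their flows preserve $\mathcal R_B$. So the reduction in Proposition 5.4 extends to the family without changing its principal part. We may therefore assume that
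$$
\mathbf F|_{r=0}=F:=F_S+\sum_j\lambda_jw_j,
$$
where the sum occurs only in case (d).

If $S=S_n'$ in case (b) or (c), we need one more field. Let $\xi_{-1}$ be the unique field of the form $\partial_t+\sum_{i\le m}v_i(r)\partial_{r_i}$ that annihilates $B$. It has weight $-1$ and commutes with $\eta_B$. Integration by parts gives
$$
\xi_{-1}\mathbf X_d=\frac{d(d-n)}{d-1}\,\mathbf X_{d-1}\qquad(d>n). \tag{8.1}
$$

**Step 3. The infinitesimal equation.** In case (d), put $\mathbf w_j=\mathbf X_{2n+1}e_{2n+1-j}$ and introduce extra parameters $z_2,\dots,z_{n-2}$. In the other cases omit all terms containing $\mathbf w_j$. For $0\le\varepsilon\le1$ consider
$$
\mathbf F_\varepsilon=(1-\varepsilon)\mathbf F+\varepsilon\Big(\mathbf F_S+\sum_j\lambda_j\mathbf w_j\Big)+\sum_jz_j\mathbf w_j.
$$
Let $\Xi$ consist of those of $\tilde\xi_j$, $\tilde\zeta_j$, $\xi_{-1}$, $\partial_{z_j}$ that are defined. We claim that the vectors $\xi\mathbf F_\varepsilon|_{r=z=0}$, for $\xi\in\Xi$, span $(\mathcal R/\mathcal A_F)^N$.

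By Lemma 5.2 this space is finite-dimensional, and it suffices to compare leading terms in each $V_j$. For $j\ge1$ this is Lemma 5.3. For $j\le0$, Lemma 5.1 gives $V_j\subset A^N$, except when $j=-1$ and $S=S_n'$ in case (b) or (c). There the only missing vector is $X_{d-1}e_d$ with $d=\max S$, and (8.1) supplies it. This proves the claim.

Fix $\varepsilon_0\in[0,1]$, and consider the germ $\Phi=(\mathbf F_\varepsilon,r,z,\varepsilon)$ at $(0,\varepsilon_0)$. It is finite and has corank one. For the first two components of $\mathbf F_\varepsilon$, the matrix with columns $\partial_s\mathbf F_\varepsilon$ and $s^{-1}\eta_B\mathbf F_\varepsilon$ is triangular at the base point, with diagonal entries $n$ and $n+1$. So the $d\Phi_i$ generate exactly the $1$-forms whose value on $\eta_B$ is divisible by $s$.

Thus the ramification module of $\Phi$ is $\mathcal R_B$, now with parameters $(r,z,\varepsilon)$. By Ishikawa's theorem, $Q=\mathcal R_B/\mathcal A_\Phi$ is finitely generated via $\Phi^*$.

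By Step 1, the quotient of $Q$ by the maximal ideal of the parameters is $\mathcal R/\mathcal A_F$. The preparation theorem and the claim now show that finitely many of the $\xi\mathbf F_\varepsilon$ generate $Q^N$ over the functions of $(r,z,\varepsilon)$. Since $\partial_\varepsilon\mathbf F_\varepsilon$ vanishes on $r=0$, it lies in $\sum_i r_i\mathcal R_B^N$. Therefore
$$
\partial_\varepsilon\mathbf F_\varepsilon=\sum_\xi c_\xi(r,z,\varepsilon)\,\xi\mathbf F_\varepsilon+Y(\mathbf F_\varepsilon,r,z,\varepsilon),
$$
where the $c_\xi$ and $Y$ vanish on $r=0$.

**Step 4. Integration.** Integrate the source field $\partial_\varepsilon-\sum c_\xi\xi$ and the corresponding target field given by $Y$. They project to the same field on the parameter space, and their flows preserve the base points. By compactness of $[0,1]$, the families $\mathbf F_0$ and $\mathbf F_1$ are equivalent, by a change of parameters fixing $\{r=0\}$ pointwise. In cases (a)–(c) this proves (1).

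In case (d), the image of $\{z=0\}$ is a complementary transversal to $\{r=0\}$. So it is a graph $z=z(r)$, and $\mathbf F$ is equivalent to $\mathbf F_S+\sum\lambda_j(r)\mathbf w_j$ with $\lambda(r)=\lambda+z(r)$.

By (G3), $\lambda_2(0)\ne0$. Put $c=|\lambda_2(r)|^{1/2}$ and take $ct$, $c^ns$, $c^{n-i}r_i$ as new coordinates. Multiply the component of index $d$ by $c^d$. This replaces $\lambda_j$ by $c^{-j}\lambda_j$, so $\lambda_2$ becomes $\pm1$. This proves (3). ∎
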